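\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Explicit ``smooth'' weights]{A random walk on digits and sharp
estimates for the Hilbert transform with ``smooth'' weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Kakaroumpas and S.~Treil proved that the exponent
$s=\max\{1,1/(p-1)\}$ in the bound
$\|H\|_{L^p(w)}\le C(p)[w]_{A_p}^s$ for the Hilbert transform stays optimal
when $w$ and its dual weight must have doubling constants arbitrarily close
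to $2$. Their proof passes through Haar shifts, a ``small step'' transform
and iterated remodeling.

We give a short direct proof, with absolute constants. The weight is a
multiple of $\mu^{X}$, where $X(x)$ is the maximum of a biased random walk
read from the digits of $x$. Its smoothness comes from the rule for carrying
in addition, and the lower bound for $H$ comes from taking the logarithm of
one Cauchy integral. No dyadic model of the operator is used.

The same function $X$ also gives an explicit counterexample to the $L^p$
version of Sarason's conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{60pt}\setlength{\leftmargin}{70pt}}
\item[$\1_E$, $|E|$] indicator and Lebesgue measure of $E\subset\R$;
\item[$w(I)$, $\La w\Ra_I$] the integral $\int_I w\,dx$ and the average
$w(I)/|I|$;
\item[$2I$] the interval concentric with $I$ and twice as long;
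\item[$p'$] the exponent $p/(p-1)$;
\item[$\|H\|_{L^p(w)}$] operator norm of $H$ on $L^p(\R,w\,dx)$;
\item[$\C_+$] the open upper half-plane.
\end{list}

A \emph{weight} is a locally integrable, a.e.~positive function on $\R$.

\section{Introduction}

Let $1<p<\infty$, let $w$ be a weight, and put $\sigma=w^{-1/(p-1)}$. By the
theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, the Hilbert transform
\[
Hf(x)=\text{p.v.}\int_\R\frac{f(y)}{x-y}\,dy
\]
is bounded on $L^p(w)$ exactly when the characteristic
\[
[w]_{A_p}:=\sup_I\,\La w\Ra_I\La\sigma\Ra_I^{p-1}
\]
is finite. Here and below $I$ runs over all bounded intervals.

\subsection{Sharp estimates and ``fattened'' characteristics}

S.~Petermichl \cite{Pet} obtained the quantitative form
\[
\|H\|_{L^p(w)}\le C(p)[w]_{A_p}^s,\qquad s:=\max\{1,1/(p-1)\},
\]
and the power weights of S.~Buckley \cite{Buc} show that $s$ cannot be
lowered. One may ask whether $s$ can be lowered after replacing $[w]_{A_p}$
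by
\[
[w]_{A_p}^{\rm fat}:=\sup_{z\in\C_+}P_pw(z)\,\bigl(P_{p'}\sigma(z)\bigr)^{p-1},
\qquad
P_q\rho(z):=\int_\R\frac{(\im z)^{q-1}}{|x-z|^q}\,\rho(x)\,dx .
\]
For Buckley's weights this quantity is much larger than $[w]_{A_p}$, so they
do not settle the question.

\subsection{Doubling constants}

The doubling constant of a weight $\rho$ is
$D_\rho:=\sup_I\rho(2I)/\rho(I)$. If it is close to $2$, then the averages
$P_q\rho$ are comparable to ordinary ones, see Subsection \ref{s:fat}. Thus
it is enough to find extremal weights that are ``smooth'', in the sense that
$D_w$ and $D_\sigma$ are close to $2$.

\subsection{Main results}

We give a new proof of the following theorem of S.~Kakaroumpas and S.~Treil
\cite[Theorem 1.1]{KT}.

\begin{thm}\label{t:main}
Let $1<p<\infty$, $M>2$ and $\delta>0$. There is a weight $w$ on $\R$ such
that, with $\sigma=w^{-1/(p-1)}$,
\[
M\le[w]_{A_p}\le3M,\qquad D_w,\,D_\sigma\le2+\delta,\qquad
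\|H\|_{L^p(w)}\ge M^s .
\]
\end{thm}

In \cite{KT} the bounds $3M$ and $M^s$ appear as $C(p)M$ and $c(p)M^s$. As
there, the theorem answers the question above.

\begin{cor}\label{c:fat}
For $1<p<\infty$ and $M>2$ there is a weight $w$ with
$M\le[w]^{\rm fat}_{A_p}\le C(p)M$ and $\|H\|_{L^p(w)}\ge M^s$.
\end{cor}

\subsubsection{Two weights and Sarason's conjecture}

Let $v,w$ be weights and now let $\sigma=v^{-1/(p-1)}$. D.~Sarason
conjectured, for $p=2$, that $H$ is bounded from $L^p(v)$ to $L^p(w)$ as soon
as $P_pw\,(P_{p'}\sigma)^{p-1}$ is bounded in $\C_+$. This was refuted by
F.~Nazarov \cite{Naz}, and for all $p$ in \cite[Theorems 1.3 and 1.4]{KT}.
Our construction recovers these results too.

\begin{thm}\label{t:two}
Let $1<p<\infty$ and $\delta>0$. There are weights $v,w$ and a function
$g\in L^p(v)$ such that, with $\sigma=v^{-1/(p-1)}$,
\[
\sup_I\,\La w\Ra_I\La\sigma\Ra_I^{p-1}<\infty,\qquad
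D_w,\,D_\sigma\le2+\delta,\qquad Hg\notin L^p(w).
\]
If $\delta$ is small, then $P_pw\,(P_{p'}\sigma)^{p-1}$ is bounded as well.
\end{thm}

\subsubsection{Earlier proofs and borrowed ideas}

The proof in \cite{KT} starts from an example for a Haar shift. It slows the
corresponding martingales down by random walks, and transfers the result to
$H$ by iterating the remodeling of Bourgain and Nazarov. The same scheme is
followed in the recent extension to matrix weights \cite{DKPTV}. Earlier,
K.~Domelevo, S.~Petermichl and J.~Wittwer \cite{DPW} showed that $s$ is
optimal for the characteristic defined with the Poisson kernel $P_2$. They
used power weights for $p\ne2$ and martingale extrapolation for $p=2$; that
argument does not control doubling constants.

Our point is that no transfer from a dyadic operator is necessary. For
$p\ge2$, \emph{every} $1$-periodic weight with $w([0,1])=1$ satisfies
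\begin{equation}\label{e:entropy}
\|H\|_{L^p(w)}\ge\int_0^1w\log w\,dx .
\end{equation}
The right-hand side depends only on the distribution of $w$, so we are free
to arrange the values of $w$ in a smooth way.

The ingredients are classical. Inequality \eqref{e:entropy} and its proof
adapt M.~Riesz's theorem that a positive function with integrable conjugate
lies in $L\log L$, see \cite[Chapter VII]{Zyg}. A walk on digits in which the
smallest and the largest digit give the same step goes back to J.-P.~Kahane
\cite{Kah}. Our weight is a power less than $1$ of a martingale maximal
function, as in the construction of $A_1$ weights by R.~Coifman and
R.~Rochberg \cite{CR}. From \cite{Naz,KT} we keep the idea of using small
steps, and the tiling argument that leads from grid intervals to arbitrary
ones. No result of these two papers is used. Our method does not address
matrix weights, or the two-valued weights of \cite[Proposition 1.5]{KT}.

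\subsection{Plan of the paper}

Section \ref{s:prelim} lists the textbook facts we need. The weights are
built in Section \ref{s:weights}. In Section \ref{s:Hilb} we prove
\eqref{e:entropy} and both theorems. The Appendix contains two standard
computations, the second of which gives Corollary \ref{c:fat}.

\section{Preliminaries}\label{s:prelim}

\subsection{Duality}

If $\sigma=w^{-1/(p-1)}$, then $w=\sigma^{-1/(p'-1)}$, and $L^{p'}(\sigma)$
is the dual of $L^p(w)$ under the pairing $\int fg\,dx$. Since $H$ is
antisymmetric,
\begin{equation}\label{e:dual}
\|H\|_{L^p(w)}=\|H\|_{L^{p'}(\sigma)},\qquad\text{and clearly}\qquad
[w]_{A_p}=[\sigma]_{A_{p'}}^{p-1}.
\end{equation}

\subsection{The Hardy space}\label{s:hardy}

The space $\mathcal H^2$ consists of the analytic functions $F$ in $\C_+$
with $\sup_{y>0}\int|F(x+iy)|^2dx<\infty$. They have boundary values a.e.,
which belong to $L^2(\R)$. We use the boundedness of $H$ on $L^2(\R)$ and the
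following facts, see \cite[Chapters II and III]{Gar}.
\begin{itemize}
\item[(a)] For real $f\in L^2(\R)$, the function
$F(z)=\frac i\pi\int\frac{f(t)}{z-t}\,dt$ is in $\mathcal H^2$. Its real part
is the Poisson integral of $f$, and its boundary values are
$f+\frac i\pi Hf$.
\item[(b)] The boundary values of every $\Phi\in\mathcal H^2$ satisfy
$H(\re\Phi)=\pi\im\Phi$.
\end{itemize}

\section{``Smooth'' weights from digits}\label{s:weights}

\subsection{The random walk and its maximum}

Let $d$ be a positive integer, to be chosen large, and put
\[
b=2d+1,\qquad\lambda=1+1/d .
\]
A \emph{cell} is an interval $[nb^{-k},(n+1)b^{-k})$ with $n,k\in\Z$. For
$x\in\R$ and $j\ge1$, let $x_j=\lfloor b^jx\rfloor\bmod b$ be the $j$-th
digit of the fractional part of $x$ in base $b$. To a digit
$a\in\{0,\dots,b-1\}$ we assign the step
\[
\xi(a)=\begin{cases}+1,&1\le a\le d,\\-1,&\text{otherwise.}\end{cases}
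\]
Observe that $\xi(0)=\xi(b-1)$. Define the $1$-periodic functions
\[
S_0=0,\qquad S_k(x)=\xi(x_1)+\dots+\xi(x_k),\qquad X=\sup_{k\ge0}S_k .
\]
On $[0,1)$ the digits are independent and uniformly distributed, so $S_k$ is
a simple random walk that moves up with probability $d/b<1/2$. By the
gambler's ruin formula (proved in Subsection \ref{s:ruin}), $X$ is finite
a.e.~and
\begin{equation}\label{e:law}
|\{x\in[0,1):X(x)=n\}|=(1-\lambda^{-1})\lambda^{-n},\qquad n=0,1,2,\dots
\end{equation}

Averages over cells are estimated by restarting the walk.

\begin{lm}\label{l:restart}
For every cell $J$ there is an integer $m\ge0$ such that $X\ge m$ on $J$, and
\[
\La\phi(X)\Ra_J\le\int_0^1\phi(m+X)\,dx
\]
for all nondecreasing $\phi\ge0$.
\end{lm}

\begin{proof}
Let $|J|=b^{-k}$. If $k\le0$, take $m=0$ and use periodicity. If $k>0$, then
$S_0,\dots,S_k$ are constant on $J$; let $m$ be the largest of their values.
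Since $S_{k+j}(x)=S_k(x)+S_j(b^kx)$, we have
\[
m\le X(x)\le m+X(b^kx),\qquad x\in J.
\]
It remains to note that $x\mapsto b^kx$ maps $J$ onto an interval of
length $1$.
\end{proof}

\subsection{Controlling doubling constants}

\begin{lm}\label{l:carry}
Let $y=x+\ell b^{-k}$, where $k,\ell\in\Z$ and $|\ell|\le b^3$. Then
$X(y)\le X(x)+8$ and $X(x)\le X(y)+8$.
\end{lm}

\begin{proof}
By periodicity we may assume $x,y\ge0$. For $j>k$ we have $x_j=y_j$. For
$j\le k-3$, the digits $x_j$ and $y_j$ are corresponding digits of the
integers $\lfloor b^{k-3}x\rfloor$ and $\lfloor b^{k-3}y\rfloor$, which
differ by at most $1$. Adding $1$ to an integer turns a final (possibly
empty) block of digits $b-1$ into zeros, and alters one more digit. Since
$\xi(b-1)=\xi(0)$, only this one digit can affect a step.

Allowing also for $j=k-2,k-1,k$, we see that $\xi(x_j)\ne\xi(y_j)$ for at
most four indices $j$. Hence $|S_n(x)-S_n(y)|\le8$ for all $n$.
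\end{proof}

For $t>0$ put
\[
\theta_t=\frac b{b-2}\,e^{8t/d}.
\]
For fixed $t$ we have $\theta_t\to1$ as $d\to\infty$.

\begin{lm}\label{l:smooth}
Let $\rho=e^{\varphi(X)}$ be locally integrable, where
$|\varphi(n+1)-\varphi(n)|\le t/d$ for all $n\ge0$. Then
\begin{itemize}
\item[(i)] $D_\rho\le2\theta_t^2$;
\item[(ii)] for every interval $I$ and every $x\in I$ there is a cell
$J\ni x$ such that $\La\rho\Ra_I\le\theta_t\La\rho\Ra_J$.
\end{itemize}
\end{lm}

\begin{proof}
Given $x\in I$, choose $h=b^{-k}$, $k\in\Z$, with $bh\le|I|<b^2h$, and let
$J$ be the cell of length $h$ containing $x$. Let $K$ be either $I$ or $2I$,
so that $bh\le|K|\le b^3h$. Every cell $J'$ of length $h$ that meets $K$ has
the form $J+\ell h$ with $|\ell|\le b^3$. By Lemma \ref{l:carry},
\[
e^{-8t/d}\La\rho\Ra_J\le\La\rho\Ra_{J'}\le e^{8t/d}\La\rho\Ra_J .
\]
These cells cover $K$, and all but at most two of them lie in $K$. Since
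$2h\le2|K|/b$, it follows that
\[
\Bigl(1-\frac2b\Bigr)e^{-8t/d}\le\frac{\La\rho\Ra_K}{\La\rho\Ra_J}
\le\Bigl(1+\frac2b\Bigr)e^{8t/d}.
\]
So the quotient lies in $[\theta_t^{-1},\theta_t]$. Taking $K=I$ gives (ii),
and comparing $K=2I$ with $K=I$ gives (i).
\end{proof}

\subsection{Prescribing the Muckenhoupt characteristic}

Given $Q>1$, define
\[
\mu=\lambda-\frac{\lambda-1}Q\in(1,\lambda),\qquad w=\frac{\mu^X}Q .
\]

\begin{prop}\label{p:weight}
The weight $w$ is $1$-periodic, $w([0,1])=1$, and
\begin{equation}\label{e:large}
\int_0^1w\log w\,dx\ge Q-1-\log Q .
\end{equation}
Moreover, let $1<p<\infty$, $\sigma=w^{-1/(p-1)}$ and $\delta>0$. If $d$ is
large enough, then
\[
Q/e\le[w]_{A_p}\le3Q/e,\qquad D_w,\,D_\sigma\le2+\delta .
\]
\end{prop}

\begin{proof}
Summing geometric series with the help of \eqref{e:law}, we get
\[
\int_0^1\mu^Xdx=\frac{\lambda-1}{\lambda-\mu}=Q,\qquad
\int_0^1X\mu^Xdx=\frac{Q\mu}{\lambda-\mu},\qquad
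\int_0^1X\,dx=d .
\]
Thus $w([0,1])=1$, and \eqref{e:large} follows from
\[
\log Q+\int_0^1w\log w\,dx=\frac{\mu\log\mu}{\lambda-\mu}
\ge\frac{\mu-1}{\lambda-\mu}=Q-1 .
\]

The weight $\sigma$ is bounded, and $0<\log\mu\le1/d$. So Lemma
\ref{l:smooth} applies to $w$ with $t=1$ and to $\sigma$ with $t=1/(p-1)$.
This gives $D_w,D_\sigma\le2+\delta$ for large $d$.

Let $x\in I$. With $J$ from Lemma \ref{l:smooth}(ii) and $m$ from Lemma
\ref{l:restart},
\[
\La w\Ra_I\le\theta_1\La w\Ra_J\le\theta_1\mu^m\le\theta_1Q\,w(x).
\]
Since $\La\sigma\Ra_I^{p-1}\le1/\inf_Iw$, we get $[w]_{A_p}\le\theta_1Q$,
which is at most $3Q/e$ for large $d$. Finally, by Jensen's inequality,
\[
[w]_{A_p}\ge\La\sigma\Ra_{[0,1]}^{p-1}
\ge\exp\Bigl(-\int_0^1\log w\,dx\Bigr)=Q\mu^{-d}\ge Q/e.\qedhere
\]
\end{proof}

\section{Lower bounds for the Hilbert transform}\label{s:Hilb}

\subsection{Finding the test function}

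\begin{lm}\label{l:test}
Let $f\ge0$ vanish outside $[0,1]$, and let $\int f\,dx\le1$. There is a real
$g\in L^2(\R)$ such that almost everywhere
\begin{equation}\label{e:test}
Hg\ge\pi\log(1+f),\qquad
|g(x)|\le\min\Bigl\{\frac\pi2,\ \frac1{\pi\dist(x,[0,1])}\Bigr\}.
\end{equation}
\end{lm}

\begin{proof}
First let $f$ be bounded, and take $F$ as in Subsection \ref{s:hardy}(a).
Then $\re F\ge0$. The principal logarithm satisfies
$|\log(1+\zeta)|\le|\zeta|$ for $\re\zeta\ge0$, so
$\Phi=i\log(1+F)\in\mathcal H^2$. On $\R$ put
\[
g=\re\Phi=-\arctan\frac{Hf}{\pi(1+f)} .
\]
By (b), $Hg=\pi\log|1+F|\ge\pi\log(1+f)$. Also
$|g|\le\min\{\pi/2,|Hf|/\pi\}$, and $|Hf(x)|\le1/\dist(x,[0,1])$ outside
$[0,1]$. This proves \eqref{e:test}.

For general $f$, let $g_n$ correspond to $f_n=\min\{f,n\}$. The majorant in
\eqref{e:test} is in $L^2(\R)$, so along a subsequence $g_n\to g$ and
$Hg_n\to Hg$ weakly in $L^2(\R)$. Weak limits preserve a.e.~inequalities.
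Hence $g$ has the same majorant, and $Hg\ge\pi\log(1+f_n)$ for every $n$.
\end{proof}

Let $\rho$ be a $1$-periodic weight. Estimating $g$ on each interval
$[n,n+1]$ by \eqref{e:test}, we obtain for $1<p<\infty$
\begin{equation}\label{e:norm}
\|g\|_{L^p(\rho)}\le\gamma_p\,\rho([0,1])^{1/p},\qquad
\gamma_p:=\Bigl(3(\pi/2)^p+2\sum_{n\ge1}(\pi n)^{-p}\Bigr)^{1/p}<\infty .
\end{equation}
The number $\gamma_p$ is the $\ell^p$ norm of a fixed sequence. So for
$p\ge2$ we have $\gamma_p\le\gamma_2=(3\pi^2/4+1/3)^{1/2}<\pi$.

\subsection{The one weight estimate}

\begin{proof}[Proof of \eqref{e:entropy}]
Let $p\ge2$, and let $w$ be $1$-periodic with $w([0,1])=1$. Apply Lemma
\ref{l:test} to $f=w\1_{[0,1]}$. Then $g\ne0$, and $\|g\|_{L^p(w)}\le\pi$ by
\eqref{e:norm}. Since $w\,dx$ is a probability measure on $[0,1]$,
\[
\|Hg\|_{L^p(w)}\ge\int_0^1|Hg|\,w\,dx\ge\pi\int_0^1w\log w\,dx.\qedhere
\]
\end{proof}

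\begin{proof}[Proof of Theorem \ref{t:main}]
Let $p\ge2$, so $s=1$. Take the weight of Proposition \ref{p:weight} with
$Q=eM$. Then $M\le[w]_{A_p}\le3M$ and $D_w,D_\sigma\le2+\delta$. By
\eqref{e:entropy} and \eqref{e:large},
\[
\|H\|_{L^p(w)}\ge eM-2-\log M\ge M,
\]
where we used $2<M$ and $\log M\le M/2$.

Now let $1<p<2$, so $s=1/(p-1)$. Apply the case just proved with $p'$ and
$M^s$ in place of $p$ and $M$. Call the resulting weight $\sigma$, and put
$w=\sigma^{-1/(p'-1)}$. Then $D_w,D_\sigma\le2+\delta$, and \eqref{e:dual}
gives $\|H\|_{L^p(w)}\ge M^s$ and $M\le[w]_{A_p}\le3^{p-1}M\le3M$.
\end{proof}

\subsection{The two weight counterexample}

By \eqref{e:law}, $\lambda^X$ is distributed on $[0,1)$ roughly like $1/x$.
We substitute it for $1/x$ in the familiar type of logarithmic example
showing that $H$ need not map $L^p(v)$ to $L^p(w)$ when $v$ is the maximal
function of $w$, cf.~\cite{Per}.

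\begin{proof}[Proof of Theorem \ref{t:two}]
Let $\tau=\log\lambda$, so that $1-\lambda^{-1}\le\tau\le1/d$. Put
\[
Y=p+1+\tau X,\qquad w=e^YY^{-p-1},\qquad v=e^YY^{-p}.
\]
By \eqref{e:law}, for $a,y>0$,
\begin{equation}\label{e:sum}
\int_0^1e^{y+\tau X}(y+\tau X)^{-a}dx
=(1-\lambda^{-1})\,e^y\sum_{n\ge0}(y+n\tau)^{-a}.
\end{equation}
Hence $v$ and $w$ are $1$-periodic weights, while $\int_0^1Y^pw\,dx=\infty$.

For $a\in\{p,p+1\}$, the derivative of $y-a\log y$ lies in $[0,1]$ when
$y\ge p+1$. Therefore $v$ and $w$ are nondecreasing functions of $X$, and
$\sigma$ is bounded. For the same reason Lemma \ref{l:smooth} applies to $w$
with $t=1$ and to $\sigma$ with $t=1/(p-1)$. Thus $D_w,D_\sigma\le2+\delta$
for large $d$.

Given $x\in I$, take $J$ from Lemma \ref{l:smooth}(ii) and $m$ from Lemma
\ref{l:restart}, and put $y=p+1+\tau m$. By \eqref{e:sum},
\[
\La w\Ra_J\le\tau e^y\sum_{n\ge0}(y+n\tau)^{-p-1}
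\le e^y\Bigl(\tau y^{-p-1}+\frac{y^{-p}}p\Bigr)\le2e^yy^{-p}\le2v(x).
\]
So $\La w\Ra_I\le2\theta_1\inf_Iv$, and
$\La w\Ra_I\La\sigma\Ra_I^{p-1}\le2\theta_1$. For small $\delta$, the
boundedness of $P_pw\,(P_{p'}\sigma)^{p-1}$ then follows from \eqref{e:fat}
below.

Finally, apply Lemma \ref{l:test} to $f=w\1_{[0,1]}/w([0,1])$. By
\eqref{e:norm}, $g\in L^p(v)$. There is $y_0$ such that $\log f\ge Y/\pi$ on
the set $E=\{x\in[0,1]:Y(x)\ge y_0\}$. Consequently
\[
\int_\R|Hg|^pw\,dx\ge\int_EY^pw\,dx=\infty.\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{The gambler's ruin formula}\label{s:ruin}

We prove \eqref{e:law}. Since $d\lambda+(d+1)\lambda^{-1}=b$, the sequence
$\lambda^{S_k}$ is a martingale on $[0,1)$ with mean $1$. Stop it when $S_k$
first equals $n$. The stopped martingale is bounded by $\lambda^n$ and tends
to $\lambda^n$ on $\{X\ge n\}$. It tends to $0$ a.e.~elsewhere, because
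$S_k/k\to-1/b$ a.e.~by the law of large numbers. By bounded convergence,
$|\{x\in[0,1):X(x)\ge n\}|=\lambda^{-n}$, and \eqref{e:law} follows.

\subsection{``Fattened'' averages of doubling weights}\label{s:fat}

Let $q>1$, and let $\rho$ be a weight with $D_\rho\le2^{(q+1)/2}$. For
$z\in\C_+$, let $I$ be the interval with center $\re z$ and length $2\im z$.
The quotient $|x-z|/\im z$ lies in $[1,\sqrt2]$ on $I$, and is at least $2^n$
on $2^{n+1}I\setminus2^nI$. Therefore
\begin{equation}\label{e:fat}
2^{1-q/2}\La\rho\Ra_I\le P_q\rho(z)
\le2\La\rho\Ra_I\Bigl(1+\sum_{n\ge0}2^{-nq}D_\rho^{n+1}\Bigr)
\le C(q)\La\rho\Ra_I .
\end{equation}
So there are $A=A(p)\ge1$ and $\delta=\delta(p)>0$ such that
$A^{-1}[w]_{A_p}\le[w]^{\rm fat}_{A_p}\le A[w]_{A_p}$ whenever
$D_w,D_\sigma\le2+\delta$. Theorem \ref{t:main}, applied with $AM$ in place
of $M$, now gives Corollary \ref{c:fat}.

\end{document}
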